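\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\hatF}{\widehat F}
\newcommand{\hatQ}{\widehat Q}
\newcommand{\hatS}{\widehat S}
\newcommand{\calT}{\mathcal T}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title[Genus 2 splittings and Dehn surgery]{A short proof of the Baker--Gordon--Luecke theorem on genus 2 Heegaard splittings and Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that surgery on a hyperbolic knot in $S^3$, at distance at least $3$ from the meridian, gives a manifold with a genus $2$ Heegaard splitting. Baker, Gordon and Luecke proved that the dual knot is at most $1$-bridge for some genus $2$ splitting, apart from an explicit alternative involving Dyck's surface. We give a short proof of their theorem in full. A criterion for tunnel number one, stated in terms of twice-punctured tori, disposes of the main configurations, and three counts of faces finish the argument.
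\end{abstract}

\maketitle

\section{Introduction}

Let $K'\subset S^3$ be a hyperbolic knot with exterior $X$ and meridian $\mu$. Filling $X$ along a slope $\gamma$ gives a manifold $M=K'(\gamma)$ containing the dual knot $K$. The larger the distance $\Delta=\Delta(\gamma,\mu)$, the more simply $K$ should sit with respect to the Heegaard surfaces of $M$. Rieck \cite{R} showed that $K$ can be isotoped onto any Heegaard surface of genus $g$ once $\Delta\ge18(g+1)$. For $\Delta\ge2$, genus $0$ and genus $1$ do not occur \cite{GL89,CGLS}, and in higher genus the bridge number of $K$ is typically bounded by a linear function of $g$ \cite{BGL2}.

In genus $2$, Baker, Gordon and Luecke \cite{BGL} obtained a much more precise result. A \emph{Dyck's surface} is a closed connected surface of Euler characteristic $-1$. It is a \emph{$1$-sided genus $2$ Heegaard surface} of $M$ if its exterior is a handlebody. A knot is $0$-bridge for it if it lies on it, and $1$-bridge if it meets it once and meets the handlebody in a trivial arc.

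\begin{thm}[Baker--Gordon--Luecke]\label{main}
Suppose that $\Delta\ge3$ and that $M$ has a $1$-sided or $2$-sided Heegaard splitting of genus $2$. Then one of the following holds.
\begin{enumerate}
\item $K$ has bridge number at most $1$ for some $1$-sided or $2$-sided genus $2$ splitting of $M$, and $K'$ has tunnel number at most $2$.
\item There is a Dyck's surface $\hatS\subset M$ such that $\hatF=\bdry N(\hatS)$ is incompressible in $M$. After an isotopy, either $K$ is an orientation-reversing curve on $\hatS$, or $K$ meets $\hatS$ once and the twice-punctured genus $2$ surface $\hatF\cap X$ is incompressible in $X$.
\end{enumerate}
\end{thm}

The only earlier proof we know is that of \cite{BGL}, a paper of more than 160 pages. We prove Theorem~\ref{main} using no statement from \cite{BGL} or \cite{BGL2}. The results we quote are listed in section~\ref{quoted}. We do not treat the supplement in \cite{BGL} that tracks which splitting appears in (1).

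\subsection{Sketch of the argument}
Let a genus $2$ level surface meet $K$ in $t$ points. Its intersection with a level sphere of $S^3$ contains a planar graph $\Lambda$, a great web. Stacks of bigons of $\Lambda$ form long M\"obius bands, and these pass through all $t$ points. Up to here we follow \cite{BGL}, where the work then consists of eliminating $t=8,6,4$ by examining the faces around a single vertex of $\Lambda$.

Two new arguments replace that analysis. First, suppose that two of the curves in which a long M\"obius band meets the level surface cobound an empty annulus. Since the band is one-sided, \emph{every} sheet of the web that runs along it has an edge in this annulus. These edges are so numerous that they cut off a disk, and the disk shows that $K'$ has tunnel number one (Lemma~\ref{region}, Propositions~\ref{torus} and~\ref{short}). This quickly gives $t\le4$. Second, for $t=4$ we compare two global counts. Euler's formula requires an excess of edges that lie between two bigons, and three lemmas about single faces show that there is no such excess. Dyck's surfaces are handled by a similar count modulo $3$.

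Several ingredients are taken from earlier work and reproved here. From \cite{BGL} come Lemmas~\ref{bands}, \ref{small} and \ref{empty}, the move that transfers a M\"obius band across a Heegaard surface, and the conclusions of Lemma~\ref{trigon}, which concern what \cite{BGL} calls forked extended Scharlemann cycles. Lemma~\ref{cores}(b) extends a claim made there for cables. Steps 1 and 2 of Proposition~\ref{once}, and the use of handle addition for twice-punctured surfaces, follow \cite{GL95} and \cite{BGL}. The re-embedding in Proposition~\ref{torus} is Fox's \cite{Fox}.

\subsection{Notation}
Throughout, $\Delta\ge3$ and $N(\cdot)$ is a regular neighborhood. A \emph{bridge disk} for a subarc of $K$ is bounded by that subarc and by an arc, its \emph{base}, in a given surface. Its interior misses $K$ and the surface. An arc with a bridge disk is \emph{trivial}.

A knot in $M$ is a \emph{core} if its exterior has a genus $2$ Heegaard splitting. A core is $0$-bridge for the resulting splitting of $M$.

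In a handlebody, incompressible annuli and M\"obius bands are $\bdry$-compressible, so their spanning arcs are trivial. The center line of such a M\"obius band is a core of the handlebody, and cutting along the band leaves a handlebody of the same genus. A handlebody of genus $g$ contains at most $g$ disjoint M\"obius bands.

\section{Thin position, great webs, and the proof of Theorem~\ref{main}}

\subsection{The graphs}
Let $\hatF\subset M$ be a closed orientable genus $2$ surface meeting $K$ in $t\ge2$ points, numbered $1,\dots,t$ along $K$. Let $\hatQ\subset S^3$ be a sphere, and put $F=\hatF\cap X$ and $Q=\hatQ\cap X$. We say that $F$ and $Q$ \emph{meet essentially} if their boundaries meet minimally and each arc of $F\cap Q$ is essential in both.

These arcs are the edges of a graph on $\hatF$ with vertices $1,\dots,t$, and of a graph $G_Q$ on $\hatQ$ whose vertices are the disks $\hatQ\cap N(K')$. The graph $G_Q$ has no monogons. Each end of an edge is \emph{labeled} by its vertex on $\hatF$, so the labels $1,\dots,t$ occur $\Delta$ times around each vertex of $G_Q$. By the parity rule, an edge between vertices of $G_Q$ of equal sign has one odd and one even label. Two edges are \emph{parallel} if they cobound a bigon in $F$.

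We write $(12)$ for the arc of $K$ from $1$ to $2$, and so on. The corners of faces of $G_Q$ run along these arcs. When we form surfaces in $M$ from faces, we extend the corners radially to $K$.

\subsection{Quoted results}\label{quoted}
\begin{enumerate}
\item[(Q1)] $M$ is irreducible, is not $S^3$ or a lens space, and contains no incompressible torus, projective plane or Klein bottle \cite{GL87,GL89,CGLS,GL95,GL00}. Since $H_1(M)$ is finite, closed orientable surfaces in $M$ separate.

\item[(Q2)] Put $K'$ in thin position. Any surface in $X$ with boundary slope $\gamma$ meets some level sphere in arcs that are essential in that surface \cite[Lemma 4.4]{Ga}. If $K$ is in thin position for a Heegaard splitting and is not isotopic into the Heegaard surface, then some thick level and some level sphere meet essentially \cite[Theorem 6.2]{R}.

\item[(Q3)] If $F$ and $Q$ meet essentially, then $G_Q$ contains a \emph{great web} \cite[Theorems 5.1 and 6.1]{Go}. That is, there is a disk $D\subset\hatQ$ whose vertices and edges form a connected graph $\Lambda$, all of whose vertices have the same sign, and at most $t+2$ edge-ends at these vertices belong to edges that leave $D$.

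\item[(Q4)] (Handle addition.) Let $Y$ be irreducible with compressible boundary, and let $m\subset\bdry Y$ be a curve with $\bdry Y-m$ incompressible. Attaching a $2$-handle along $m$ gives a manifold with incompressible boundary \cite{J}, \cite[Lemma 2.1.1]{CGLS}.

\item[(Q5)] If a closed orientable Haken manifold of Heegaard genus $2$ has a non-trivial torus decomposition, then each piece is Seifert fibered, or is the exterior of a $2$-bridge knot, a $2$-bridge link, or a $1$-bridge knot in a lens space \cite{Ko}.

\item[(Q6)] Let an irreducible manifold with torus boundary contain an essential torus. If this torus compresses in two fillings at distance greater than $1$, it cobounds a cable space with the boundary \cite[Theorem 2.0.1]{CGLS}. Hence, in all cases, it stays incompressible in some filling.

\item[(Q7)] If $\gamma$ is a boundary slope of $X$, then $M$ is Haken. This is \cite[Theorem 2.0.3]{CGLS}, whose other alternatives are excluded by (Q1) and by the filling $S^3$ at distance $\Delta>1$.
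\end{enumerate}

In (Q3), the edges that leave $D$ and their labels are called \emph{ghosts}. A \emph{face} of $\Lambda$ means a face inside $D$. The remaining region is the \emph{outer face}, and we take $D$ to be a small neighborhood of $\Lambda$ and its faces. If $\Lambda$ has $V$ vertices, $E$ edges, $\Phi$ faces and $\ell$ ghost labels, then
\begin{equation}\label{euler}
2E=\Delta tV-\ell,\qquad \ell\le t+2,\qquad \Phi=E-V+1 .
\end{equation}
As there are no monogons, $V\ge2$. All corners of a face run in the same direction along $K$. A face whose corners all lie on one arc $(i,i+1)$ is a \emph{Scharlemann cycle}. An \emph{SC} is a Scharlemann cycle that is a bigon, and all other bigons are \emph{mixed}.

\subsection{Proof of Theorem~\ref{main}}\label{setup}
If $M$ contains a Dyck's surface, Theorem~\ref{dyck} gives (2) or the bridge number bound in (1). Otherwise $M$ has a $2$-sided genus $2$ splitting. We assume for a contradiction:
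\begin{itemize}
\item[(H)] $M$ has Heegaard genus $2$ and contains no Dyck's surface, and $K$ has bridge number at least $2$ for every genus $2$ splitting. In particular $K$ is not a core.
\end{itemize}
Choose a genus $2$ splitting and a position of $K$ of least width among all such choices. There are two situations.

\smallskip\noindent\textsc{Thick.} $K$ is in bridge position. By (Q2) a thick level $\hatF$ meets some $Q$ essentially. Here $t\ge4$, and no genus $2$ splitting admits a bridge position with smaller $t$.

\smallskip\noindent\textsc{Thin.} There is a thin level $\hatF$. No arc of $K-\hatF$ has a bridge disk, even one whose interior is allowed to cross $\hatF$, since it would reduce the width (see \cite{T}). So all arcs of $F\cap Q$ are essential in $Q$, and by (Q2) we can make $F$ and $Q$ meet essentially.

\smallskip
Write $M=H_B\cup_{\hatF}H_W$, call the sides black and white, and let $\Lambda$ be a great web. Proposition~\ref{four} reduces us to the thick situation with $t=4$, which Proposition~\ref{notfour} excludes.

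It remains to bound the tunnel number in (1). A $0$-bridge knot can be perturbed to be $1$-bridge. Let $H$ be a handlebody of the splitting. Since $K\cap H$ is a trivial arc, $H\cup N(K)$ is a genus $3$ handlebody with core $K$. Its complement is a handlebody with a trivial arc removed, or a neighborhood of a punctured Dyck's surface, and both are handlebodies. \qed

\section{Combinatorics and long M\"obius bands}

This section applies to any great web.

\begin{defn}
For $2m\le t$, an \emph{$m$-band} is a stack of $2m-1$ successive bigons of $\Lambda$ whose middle bigon is an SC. The arc of $K$ carrying this SC is the \emph{middle arc}. The edges of the stack pair off $2m$ consecutive labels by reflection in the middle arc.
\end{defn}

These are the extended Scharlemann cycles and long M\"obius bands of \cite{BGL}. If the faces meet $\hatF$ only in their edges, an $m$-band forms an embedded M\"obius band $A_1\cup\dots\cup A_m$ with a subarc of $K$ as spanning arc. Here $A_1$ comes from the SC, and the other $A_k$ are annuli on alternate sides of $\hatF$. The \emph{curves} of the band are the $a_k=\bdry(A_1\cup\dots\cup A_k)\subset\hatF$. Each consists of two edges and two vertices. One-sidedness has the following consequence.
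\begin{itemize}
\item[($*$)] An arc of $\bdry Q$ running beside the band, from one vertex of $a_k$ to the other, has its ends on opposite sides of $a_k$.
\end{itemize}

Two bands with no common edge meet only along $K$. Near a common subarc, each consists of two half-planes hinged on $K$. If these alternate, the bands \emph{cross}, and their curves cross at every common vertex. If not, a small perturbation separates the bands along that subarc.

\begin{lemma}\label{bands}
Every label $x$ is an end label of a band.
\end{lemma}

\begin{proof}
The ghost labels form runs, one at each corner of the outer face. A run containing $x$ exactly $j$ times has at least $(j-1)t+1$ labels. Choose one ghost $x$ from each run that has one. Since $\ell\le t+2$, at most one ghost $x$ is left unchosen.

Extend the chosen ghost edges to a new vertex outside $D$, and add the edges of $\Lambda$ that have a label $x$. By parity no edge has two such labels. The resulting graph has $V+1$ vertices and at least $\Delta V-1>3(V+1)-6$ edges, so it has a bigon face. This face does not touch the new vertex: two chosen ghosts at one vertex have an edge of $\Lambda$ between them, and hence another vertex.

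So the face is a stack of bigons in which $x$ appears once on each outer edge and nowhere else. Its two sides read $y,\dots,y+j$ and $z,\dots,z+j$. If both labels $x$ were on one side, then $j\ge t$ and the other side would contain $x$ too. Hence $y=z$ and $j<t$, and $j$ is odd by parity.
\end{proof}

\begin{lemma}\label{region}
Let $I$ be a set of $p$ consecutive labels, and let $\alpha=(i,i+1)$ be an arc of $K$ outside the subarc spanned by $I$. Mark some edges of $G_Q$ so that each of the $\Delta$ runs of $I$ around each vertex of $\Lambda$ contains an end of a marked edge. Assume that $t>2p-2$, or that $t=2p-2$ and $V\ge3$. Then some region of $D\cap Q$ cut along the marked edges is a disk that misses $\bdry D$ and has a corner on $\alpha$.
\end{lemma}

\begin{proof}
Consider the union of the vertices and marked edges in $D$. If some component misses $\bdry D$, shrink $D$ so that it contains just an innermost such component. Now every region missing $\bdry D$ is a disk.

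Suppose the lemma fails. Then we can join all the $\alpha$-corners to $\bdry D$ by disjoint arcs that avoid the marked edges. The $\Delta\ge3$ arcs at a vertex $w$ divide $D$ into \emph{sectors} of $w$, each containing one run of $I$ at $w$. If a sector contains no other vertex, its marked edges are ghosts, since there are no monogons.

Call $w$ \emph{extreme} if all other vertices lie in one of its sectors. By an innermost argument, a sector that contains a vertex contains an extreme one. An extreme vertex has two adjacent empty sectors. Their marked edges are ghosts, and so are all the edges between them. This gives at least $t-p+2$ ghost labels.

If we shrank $D$, a marked ghost is already a contradiction. Otherwise $V\ge2$, so there are two extreme vertices and $t+2\ge\ell\ge2(t-p+2)$. When $V\ge3$ the second inequality is strict. Indeed, either there is a third extreme vertex, or some vertex has extreme vertices in two sectors and further ghosts in a third. Both cases contradict the hypothesis on $t$.
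\end{proof}

\section{Dyck's surfaces}

\begin{prop}\label{once}
If $M$ contains a Dyck's surface, it contains one that meets $K$ exactly once.
\end{prop}

\begin{proof}
Choose a Dyck's surface $\hatS$ with $r=|K\cap\hatS|$ minimal. Then $r$ is odd, since otherwise tubing along $K$ would give a closed non-orientable surface in $S^3$. By (Q1), a closed connected surface meeting $K$ an odd number of times has $\chi\le-1$. Therefore:
\begin{itemize}
\item[($\dagger$)] No closed surface with $\chi=-1$, all of whose components have $\chi\le0$, meets $K$ in exactly $r-2$ points.
\end{itemize}

The surface $\hatS$ is incompressible, because a compression would produce a projective plane. Choose $Q$ by (Q2) for $S=\hatS\cap X$. An innermost circle of $S\cap Q$ that is trivial in $Q$ bounds a disk in $\hatS$. This disk misses $K$ by minimality, so all such circles can be removed. An arc that is trivial in $Q$ would reduce $r$ if $r\ge3$, and would isotope $K$ onto $\hatS$ if $r=1$.

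Apart from that last possibility, $\hatF=\bdry N(\hatS)$ meets $Q$ essentially, with $t=2r$, and we have a great web $\Lambda$. Color $N(\hatS)$ black. Each arc of $S\cap Q$ thickens to a black bigon. Replacing each edge of $\Lambda$ by the adjacent arc of $S\cap Q$ gives a graph with $V$ vertices and $\bar E$ edges, where
\begin{equation}\label{quot}
2\bar E\ge E\ge\Delta rV-r-1 .
\end{equation}
Its $\bar E-V+1$ faces are the white faces of $\Lambda$. Now suppose $r\ge3$.

\emph{Step 1: there is no white Scharlemann cycle.} Otherwise tube $\hatS$ along its arc and compress along the face. The boundary of the face runs coherently over the tube, so it is non-separating. The result contradicts ($\dagger$).

\emph{Step 2: there is no $2$-band.} Its SC would be black. So it extends to a M\"obius band $A$ that meets $\hatS$ in its center line $\beta$ and in a two-sided curve $a=\bdry A$. The curve $a$ is essential in $\hatS$, as $M$ contains no projective plane.

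Take a solid torus $N(A)$ that meets $\hatS$ in an annulus $N(a)\subset\bdry N(A)$ and a properly embedded M\"obius band $N(\beta)$. Removing these from $\hatS$ leaves no disk, and leaves three parallel boundary curves $a^+$, $\bdry N(\beta)$, $a^-$ on $\bdry N(A)$. Join the first two by the annulus between them. Cap $a^-$ with a M\"obius band in $N(A)$, chosen to meet the spanning arc $K\cap A$ once. Three intersections with $K$ have been replaced by one, contrary to ($\dagger$).

\emph{Step 3.} By Lemma~\ref{bands}, every label now belongs to a black SC. These give $r$ disjoint one-sided loops in $\hatS$, so $r=3$.

Number the points of $K\cap\hatS$ modulo $3$, and let the white arc $i$ run from point $i$ to point $i+1$. Consider an edge of $S\cap Q$ joining points $i$ and $j$. On one side of it a corner on arc $i-1$ is followed by a corner on arc $j$, and on the other side arc $j-1$ is followed by arc $i$. Give these sides the \emph{steps} $j-i+1$ and $i-j+1$, reduced to $\{0,1,2\}$. The two steps always add up to $2$.

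The steps around a white face add up to a multiple of $3$, which is non-zero by Step 1. Hence $3(\bar E-V+1)\le2\bar E$, that is, $\bar E\le3V-3$. But \eqref{quot} gives $2\bar E\ge9V-4$, a contradiction.
\end{proof}

\begin{thm}\label{dyck}
If $M$ contains a Dyck's surface, then either $K$ is at most $1$-bridge for a $1$-sided genus $2$ splitting, or conclusion (2) of Theorem~\ref{main} holds.
\end{thm}

\begin{proof}
Take $\hatS$ with $r=1$ as above. Let $Y$ be its exterior, which is irreducible, and let $k=K\cap Y$. A compressing disk in $M$ for a torus in $Y$ can be moved off the incompressible surface $\hatS$. So $Y$ contains no incompressible torus. Hence any piece with torus boundary obtained by cutting $Y$ along disks is a solid torus. In particular, either $Y$ is a handlebody or $\hatF$ is incompressible in $M$.

If $K$ can be isotoped onto $\hatS$, it reverses orientation there because $r$ is odd, and we are done. Otherwise we have a great web, and by \eqref{quot} it has a white face $f$. This is a disk in $Y\cap X$ whose boundary meets a meridian $m$ of $k$ algebraically $n\ge2$ times.

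Cut $Y$ along a maximal family of compressing disks for $F$ in $Y\cap X$, and let $Y'$ be the piece containing $k$. Surgering $f$ along these disks leaves a disk that meets $m$ algebraically non-trivially. So $Y'\cap X$ has compressible boundary.

Suppose $Y'$ is a ball. Then $k$ is trivial, so $Y\cap X$ is $Y$ with a $1$-handle attached, whose cocore meets $m$ once. If $\hatF$ were incompressible in $Y$, the primitive class $[\bdry f]$ would be a multiple of the class of the boundary of the cocore, forcing $n=1$. So $Y$ is a handlebody and $K$ is $1$-bridge.

Otherwise $\bdry Y'$ is incompressible in $Y'$ by (Q4), so it has genus $2$. A compression along a curve trivial in $\hatF$ would have made $Y'$ a ball. Thus no compression took place, and both $F$ and $\hatF$ are incompressible on the white side. They are incompressible on the black side because it is an $I$-bundle. This is conclusion (2).
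\end{proof}

\section{Cores and twice-punctured tori}

In this section $M$ has Heegaard genus $2$.

\begin{lemma}\label{cores}
Let $\kappa\subset M$ be a core.
\begin{enumerate}
\item[(a)] $\kappa$ does not lie in a ball.
\item[(b)] If $\kappa$ lies in a tubular neighborhood $U$ of $K$, then $K$ is a core.
\item[(c)] Let a M\"obius band $A$ meet a solid torus $\calT$ in $\bdry A$, which winds at least twice around $\calT$. If $\kappa\subset\calT\cup N(A)$, then $M$ is not Haken and the center line of $A$ is a core.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the exterior of $\kappa$ is the connected sum of $M$ and a knot exterior, and has genus at least $3$.

(b) By (a), the exterior of $\kappa$ is irreducible and $\bdry U$ is incompressible in it. If $\bdry U$ is boundary parallel there, $\kappa$ is isotopic to $K$. If not, (Q6) gives a filling of $\kappa$ in which $\bdry U$ stays incompressible. The filled manifold has a genus $2$ splitting and an incompressible torus, so it is irreducible. The hyperbolic manifold $X$ is a piece of its torus decomposition. By (Q5), $X$ is the exterior of a $2$-bridge knot or of a $1$-bridge knot in a lens space, so it has a genus $2$ splitting.

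(c) The manifold $\calT\cup N(A)$ is Seifert fibered with incompressible boundary, and it does not lie in a ball. By (Q1) its complement is a solid torus, and $M$ fibers over $S^2$ with three exceptional fibers. As $H_1(M)$ is finite, $M$ is not Haken. The exterior of the center line of $A$ is two solid tori glued along an annulus, so it has a genus $2$ splitting.
\end{proof}

\begin{prop}\label{torus}
Let $Y\subset M$ be bounded by a torus $T$. Suppose that $K\cap Y$ is a spanning arc of a properly embedded M\"obius band $A\subset Y$, and that every neighborhood of $A$ contains a core. If $X-\Int Y$ has compressible boundary, then $K$ is a core.
\end{prop}

\begin{proof}
The manifolds $X_1=X\cap Y$ and $X_2=X-\Int Y$ have genus $2$ boundary. Both boundaries are compressible, the first by the disk $A\cap X$. Cut each $X_i$ along such a disk and shrink the pieces slightly. Each piece $Z$ lies in $\Int X$, misses $A$, and is bounded by a torus.

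If some $\bdry Z$ is incompressible in $X$, it is boundary parallel. Then $M-\Int Z$ is a tubular neighborhood of $K$ containing $A$, and Lemma~\ref{cores}(b) applies. So assume that every $\bdry Z$ compresses in $X$.

Consider the pieces that are not solid tori. Each has incompressible boundary. If there are any, one of them, $Z$, has a compressing disk $\delta\subset X$ whose interior misses them all. Then $Z\cup N(\delta)$ is a ball in $X$. Replace $Z$ by a solid torus whose meridian meets $\bdry\delta$ once. The ball is still a ball. So $X$ and $M$ are unchanged up to homeomorphism, as are the positions of the other pieces under consideration. Repeating this, we may assume that $X_1$ and $X_2$ are handlebodies.

By (Q1), $T$ compresses in $M$. So for some $i$, attaching a $2$-handle to $X_i$ along a meridian $m$ of $K$ gives a manifold with compressible boundary. By (Q4), $\bdry X_i-m$ compresses in $X_i$. Thus $X_i$ is a solid torus with a $1$-handle attached, and $m$ lies on the solid torus. Since $m$ bounds no disk in $X$ and $M$ contains no punctured lens space, $m$ is a longitude. Hence $X_i\cup N(K)$ is a genus $2$ handlebody with core $K$, and its complement is the other handlebody.
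\end{proof}

The compressing disk needed here will usually be a region given by Lemma~\ref{region}. Its boundary is essential because it runs coherently over $\alpha$.

\section{$t<6$}

From now on we assume (H) and use the notation of section~\ref{setup}.

\subsection{Simple closed curves}
The faces of $\Lambda$ may contain circles of $F\cap Q$. Remove them by compressing $\hatF$ along innermost disks, and discard any components that miss $K$. This does not change $\Lambda$, and the faces now meet the surface only in their edges.

No curve of a band bounds a disk in the new surface, since an innermost one would give a projective plane. By Lemma~\ref{bands} every vertex lies on such a curve, so no component is a sphere. Thus the compressions may amount to an isotopy of $F$, in which case we remain in the thick or thin situation. Otherwise we are in a third situation.

\smallskip\noindent\textsc{Toral.} The surface consists of one or two tori, each bounding a neighborhood of a core.

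\smallskip
We continue to call the surface $\hatF$.

\begin{lemma}\label{small}
In parts (a) and (b), bands may first be perturbed.
\begin{enumerate}
\item[(a)] Curves belonging to two disjoint bands are not isotopic in $\hatF$.
\item[(b)] If pairwise disjoint bands have three curves in total, two of the three are isotopic. In particular there are no three disjoint SCs.
\item[(c)] Every neighborhood of the M\"obius band $A_1$ of an SC contains a core.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An innermost annulus between the two families of curves would give a Klein bottle.

(b) Otherwise $\hatF$ has genus $2$ and the curves cut it into two pairs of pants. We find a Dyck's surface. If no curve separates, cap one pair of pants with three M\"obius bands, or with a M\"obius band and an annulus, taken from the given bands. If a curve $a_k$ with $k\le2$ separates, cap $A_1\cup\dots\cup A_k$ with a punctured torus that misses its interior. If $a_3$ separates, take the pair of pants bounded by $a_3$ and two copies of $a_2$, and attach $A_3$ and $A_1\cup A_2$.

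(c) If $A_1$ lies in a Heegaard handlebody, or in one of the solid tori of the toral situation, use its center line. Otherwise it is attached to the outside of such a solid torus, along a curve that is not a meridian. Either this curve is a longitude, and hence a core, or Lemma~\ref{cores}(c) applies.
\end{proof}

\subsection{Long M\"obius bands are short}
For each arc of $K$ that is the middle arc of a band, \emph{choose} a longest such band. By Lemma~\ref{bands}, the chosen bands cover all the labels.

\begin{lemma}\label{empty}
Suppose that two curves $a_i,a_j$ of a chosen band $\sigma$ cobound an annulus $B\subset\hatF$ containing no other curve of $\sigma$. Then $\Int B$ misses $K$.
\end{lemma}

\begin{proof}
A vertex $x\in\Int B$ is not a label of $\sigma$, so it lies on a chosen band with a different middle arc. Shorten that band to a band $\sigma'$ with end labels $x$ and $x'$, and let $b$ be its last curve. Since $b$ has only two vertices, it lies in $B$, and so it is isotopic to $a_i$.

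Let $J$ and $J'$ be the arcs of $K$ in $\sigma$ and $\sigma'$. As $x\notin J$, the set $J\cap J'$ is empty, or is an interval ending at $x'$, or is all of $J$.

No two labels are paired by both bands. Otherwise the two reflections would agree, so $x'\notin J$ and $J\subset J'$. But $J'$ contains only one arc fixed by its reflection, so the middle arcs would coincide. Thus a curve of $\sigma$ and a curve of $\sigma'$ meet in at most one point.

If the bands cross, then either $b$ crosses a curve of $\sigma$ exactly once (when $x'\in J$), or a curve of $\sigma'$ crosses $a_i$ exactly once (when $J\subset J'$). Both are impossible because $b$ is isotopic to $a_i$. So the bands can be made disjoint, contrary to Lemma~\ref{small}(a).
\end{proof}

\begin{prop}\label{short}
Every chosen band has at most two curves, and these are not isotopic. No SC can be made disjoint from a chosen $2$-band.
\end{prop}

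\begin{proof}
We first show that an annulus $B$ as in Lemma~\ref{empty}, with $i<j$, cannot exist if $i=1$, or if $i=2$ and $V\ge3$.

Let $A=A_1\cup\dots\cup A_j$. The torus $B\cup A_{i+1}\cup\dots\cup A_j$ misses the open arc $K-A$. Let $Z$ be the side of it not containing this arc, and put $Y=N(A\cup Z)$. The M\"obius band $A_1\cup\dots\cup A_i$ either lies in $Z$ or is attached to the outside of $Z$ along $a_i$. In both cases $\bdry Y$ is a torus. Extended by a collar, $A$ is properly embedded in $Y$ with spanning arc $K\cap Y$.

Mark the edges of $A$ and all edges that lie in $B$. Let $I$ be the $p=2i$ labels of $a_1,\dots,a_i$, and let $\alpha$ be an arc outside $A$. By ($*$), each run of $I$ has an end whose edge starts in $B$, and this edge cannot leave $B$. Since $t\ge2j\ge2i+2$, Lemma~\ref{region} applies.

The interior of the resulting region misses $A\cup B$. Having a corner on $\alpha$, it lies outside $Z$. So it compresses the boundary of $X-\Int Y$. By Proposition~\ref{torus} and Lemma~\ref{small}(c), $K$ is a core, contrary to (H).

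It follows that $a_1$ is isotopic to no other curve of its band. Lemma~\ref{small} then shows that no SC can be made disjoint from $A_1\cup A_2$.

If there is a third curve, then $t\ge6$, and $a_2$ is isotopic to $a_3$ by Lemma~\ref{small}(b). So there is an annulus $B$ with $i=2$, and we must have $V=2$. Then $\Lambda$ is a single stack, with more than $t$ edges by \eqref{euler}. Such a stack contains SCs on both arcs fixed by its reflection. The second of these is disjoint from $A_1\cup A_2$, a contradiction.
\end{proof}

\subsection{Bridge disks and the bound on $t$}

\begin{lemma}\label{bridge}
Let $H$ be $H_B$ or $H_W$, in the thick or thin situation.
\begin{enumerate}
\item[(a)] Suppose that $K\cap H$ lies in one or two of the M\"obius bands and annuli $A_k\subset H$, and that if there are two, they are disjoint or cross in a single arc. Then some bridge disk has interior disjoint from them.
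\item[(b)] In the thick situation, consider disjoint disks in $H\cap X$ whose boundaries alternate between arcs in $F$ and corners. Then some disk $\delta\subset H\cap X$ has interior disjoint from them and is of one of two kinds. Either $\delta$ is a bridge disk, or it is bounded by a base arc in $F$ and an arc in one of the disks with at least two corners on each side. If all the disks have at most three corners, $\delta$ is a bridge disk.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The surfaces are incompressible, since $M$ contains no projective plane. Take a $\bdry$-compressing disk for one of them that meets the other minimally, and pass to an outermost subdisk if necessary. This disk meets the surfaces in a single spanning arc, which we slide to an arc of $K$.

(b) Take a bridge disk that misses the corners and meets the given disks minimally. Then it meets them only in arcs that separate corners. If there are any, take an outermost subdisk away from $K$. If its arc cuts off a single corner, attach the part cut off and perturb to get a bridge disk. Otherwise the subdisk is of the second kind.
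\end{proof}

\begin{prop}\label{four}
We are in the thick situation, and $t=4$.
\end{prop}

\begin{proof}
\emph{Case A: $t\ge6$ and there is a $2$-band.} Say its labels are $1,2,3,4$. By Proposition~\ref{short}, every middle arc is one of $(t1),(12),(23),(34),(45)$. If $t\ge8$, the labels $6$ and $t-1$ require $2$-bands about $(45)$ and $(t1)$. These would be disjoint, so $t=6$.

We claim that two $2$-bands have distinct middle arcs of the same color. If there is no $2$-band about $(45)$ or $(61)$, then label $5$ lies on an SC on $(45)$ or a $2$-band about $(34)$. Likewise label $6$ lies on an SC on $(61)$ or a $2$-band about $(12)$. The two SCs cannot both occur, by Lemma~\ref{small}(b). Each of them is disjoint from the $2$-band in the other alternative. So both $2$-bands occur, which proves the claim.

After relabeling, we have $2$-bands $A_1\cup A_2$ about $(23)$ and $A_1'\cup A_2'$ about $(45)$. They cross along $(34)$, by Proposition~\ref{short}. In the toral situation one torus would contain exactly the vertices $2,3,6$, which is impossible because it separates $M$. So $A_2$ and $A_2'$ lie in a handlebody, say $H_B$, and contain all three black arcs. Lemma~\ref{bridge}(a) gives a bridge disk, so we are in the thick situation.

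Now $N(A_2\cup A_2')=\Sigma\times[0,1]$ with $\Sigma$ a punctured torus, and the rest of $\hatF$ is an annulus. The bridge disk shows that the frontier of this product is parallel to that annulus. Thus $H_B\cong\Sigma\times[0,1]$, with the black arcs vertical. In particular $a_1$ is primitive in $H_B$, and $(56)$ has a bridge disk missing $A_2$.

Hence $H_B\cup N(A_1)$ and $H_W-N(A_1)$ form a genus $2$ splitting. In the first handlebody, $(56)$ keeps its bridge disk, and $(1234)$ spans the M\"obius band $A_1\cup A_2$, which misses that disk. In the second, we obtain bridge disks for $(45)$ and $(61)$ by cutting the old ones along $A_1$. So $K$ is $2$-bridge, contrary to the minimality of $t$.

\smallskip
\emph{Case B: $t\ge6$ and there is no $2$-band.} The SCs cover all labels, and no three are disjoint. So $t=6$, and after relabeling the arcs that carry SCs are exactly $(12),(23),(45),(56)$.

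Every mixed bigon has exactly one edge with a label $2$ or $5$. Assign it to that edge. Assign every SC to one of its edges that borders no second bigon. An edge with labels $\{2,5\}$ receives at most two bigons. Any other edge with a label $2$ or $5$ has consecutive labels. It can border a mixed bigon on one side only and an SC only on the other, so it receives at most one. Hence the number $\beta$ of bigons satisfies
\[
\beta\le2\Delta V-\ell',
\]
where $\ell'$ counts the ghost labels equal to $2$ or $5$.

Let the outer face have $k\ge1$ sides. From $2E\ge2\beta+3(\Phi-\beta)+k$ and \eqref{euler},
\[
\beta\ge E-3V+3+k\ge2\Delta V+3+k-\ell/2 .
\]
As $\ell\le8$, this forces $k=1$, $\ell=8$ and $\ell'=0$. But when $k=1$ the eight ghost labels are consecutive, a contradiction.

\smallskip
\emph{Case C: $t\le4$.} If $t=2$ there is an SC. If $t=4$ there is a $2$-band, or there are two disjoint SCs. In the thin situation, Lemma~\ref{bridge}(a) gives a bridge disk in each case, which is impossible.

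Consider the toral situation. When $t=4$, the two curves just found are not isotopic, so they lie on different tori. Thus some torus $T$ contains exactly two vertices and the curve of an SC. Let $Y$ be the side of $T$ containing this SC. Mark the edges on $T$, let $I$ be one vertex of $T$, and take $\alpha$ outside $Y$. Lemma~\ref{region} and Proposition~\ref{torus} show that $K$ is a core, contrary to (H).
\end{proof}

\section{When $t=4$}

The arcs $(12),(34)$ are black and $(23),(41)$ are white. Each statement below also holds after a cyclic relabeling, which may exchange the colors.

An $ij$-edge is an edge with labels $i$ and $j$. On its white side, a $23$-edge lies between two corners on $(23)$. On its black side it lies between corners on $(12)$ and $(34)$. So a white bigon with a $23$-edge is an SC, and a black one is mixed.

Given some faces, their corners cut the annulus around an arc of $K$ into \emph{strips}. Coorient the faces by $Q$. Since the vertices of $\Lambda$ have equal sign, each strip joins the positive side of one corner to the negative side of the next.

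\subsection{M\"obius bands and bigons}

\begin{lemma}\label{move}
Let $A\subset H_W$ be a properly embedded M\"obius band that meets $K$ in the spanning arc $(23)$, and let $c=\bdry A$. Suppose that a black bigon $g$ has an edge on $c$. Suppose also that some black bridge disk has interior missing $g$ and base meeting $c$ only in an endpoint. Then $\hatF-c$ is incompressible in $H_B$.
\end{lemma}

\begin{proof}
Join a copy of the bridge disk to a copy of $g$, on the side of $c$ from which the base leaves. This gives a disjoint bridge disk for the other black arc. Its base also misses $c$ except at an endpoint, and leaves $c$ on the same side. Isotope both black arcs onto their bases.

Put $H_B'=H_B\cup N(A)$ and $H_W'=H_W-\Int N(A)$. The arc $(41)$ is trivial in the handlebody $H_W'$. Push the parts of the bases outside $N(A)$ into $H_W'$, so that $K\cap H_W'$ is a trivial arc. The remaining arc $k=K\cap N(A)$ spans a M\"obius band $A^+$. This band is $A$ extended over half of the annulus $N(A)\cap\hatF$ and pushed in, and it is properly embedded in $H_B'$.

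If $\hatF-c$ compresses, then $H_B$ is a solid torus $\calT$ with a $1$-handle attached, and $c\subset\bdry\calT$. The curve $c$ bounds no disk in $\calT$. If it is a longitude, $H_B'$ is a handlebody and $K$ is $1$-bridge, contrary to (H).

Otherwise let $Y=\calT\cup N(A)$. The torus $\bdry Y$ is incompressible in $Y$, and $k$ is not homotopic into it, because the center line of $A$ is an exceptional fiber. So $\bdry Y\cap X$ is incompressible in $Y\cap X$. By Lemma~\ref{cores}(c) and (Q7), $\gamma$ is not a boundary slope. Hence this twice-punctured torus compresses in $X-\Int Y$. Proposition~\ref{torus}, applied to $A^+$, makes $K$ a core, contrary to (H).
\end{proof}

\begin{lemma}\label{both}
No white SC has both of its edges parallel or equal to edges of black bigons.
\end{lemma}

\begin{proof}
Let $A$ be the M\"obius band of such an SC on $(23)$. The two black bigons $g,g'$ form an annulus $A_2$. Its boundary consists of a curve $c^*$ isotopic to $\bdry A$ and a curve $a$ through vertices $4$ and $1$.

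Suppose that $c^*$ and $a$ do not cobound an annulus in $\hatF$. Lemma~\ref{bridge}(b) gives a bridge disk missing $g\cup g'$. Using it to $\bdry$-compress $A_2$ gives an essential disk in $H_B$ that misses $c^*$. After sliding $\bdry A$ to $c^*$, this contradicts Lemma~\ref{move}.

So they cobound an annulus $B$, and $B\cup A_2$ bounds a region $Z\subset H_B$. Let $\rho,\rho'\subset\hatF$ be the parallelisms between the edges of $\bdry A$ and those of $c^*$. Then $Y=N(A\cup\rho\cup\rho'\cup Z)$ has torus boundary, and $K\cap Y=(1234)$ spans the M\"obius band $A\cup\rho\cup\rho'\cup A_2$.

Mark the edges in $B\cup\rho\cup\rho'$. This set contains an annulus between $\bdry A$ and $a$. By ($*$), every run of $I=\{2,3\}$ therefore has a marked end. Lemma~\ref{region} gives a disk region with a corner on $(41)$, which lies outside $Y$ as in Proposition~\ref{short}. By Proposition~\ref{torus}, $K$ is a core, contrary to (H).
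\end{proof}

\begin{defn}
An edge of $\Lambda$ is \emph{double} if it borders two bigons. One of these is an SC, whose other edge we call \emph{free}.
\end{defn}

By Lemma~\ref{both}, a free edge of a white SC is not parallel or equal to any edge of a black bigon. In particular there are exactly as many free edges as double edges.

\subsection{Trigons and quadrilaterals}
In the next two lemmas, $A$ is the M\"obius band of a white SC on $(23)$, with boundary $c=e_1\cup e_2$. The edge $e_1$ borders a black bigon $g$, and the free edge $e_2$ borders a black face $f$.

\begin{lemma}\label{trigon}
Suppose that $f$ is a trigon. Then $e_2$ is its only free edge, and $f$ has a $12$-edge or $34$-edge that borders no bigon.
\end{lemma}

\begin{proof}
By symmetry, $f$ has two corners on $(34)$. Its other edges are a $41$-edge $e'$ and a $34$-edge $e''$. Let $e_3$ be the $41$-edge of $g$, and put $b=e_3\cup e'$.

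The frontier of $N(g\cup f)$ in $H_B$ consists of copies $g^\pm,f^\pm$ of the faces and five strips. Two strips join $g^+$ to $f^-$, and two join $g^-$ to $f^+$. The fifth lies between the $(34)$-corners of $f$ and joins $f^+$ to $f^-$. So the frontier consists of two annuli $C_c$ and $C_b$ joined by a strip. One boundary curve of $C_c$ runs beside $c$. One boundary curve of $C_b$ runs beside $b$, on the side away from $e''$.

By Lemma~\ref{bridge}(b) there is a bridge disk $\delta$ missing $g\cup f$. So $\hatF-c$ is incompressible in $H_B$, by Lemma~\ref{move}. Let $J=N(g\cup f\cup\delta)$. Its frontier is obtained by cutting along one strip, so it consists of annuli parallel in $\bdry J$ to $b$ or $c$.

Collapse $\delta$ from its base, then $f$ from $e''$, then $g$ from $(12)$. What remains is $c\cup(34)\cup b$. Hence $J$ contains a disk separating $b$ from $c$, and we can choose it to miss the frontier annuli. This disk is properly embedded in $H_B$ and misses $c$, so it is inessential. As $c$ is essential, $b$ bounds a disk $\rho\subset\hatF-c$. Thus $e'$ is parallel to $e_3$ and is not free. Nor is $e''$ free, since a $34$-edge cannot belong to a white SC.

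The disk $C_b\cup\rho$ is a bridge disk for $(34)$ whose base lies in a small neighborhood of $c\cup e''$. Suppose that $e''$ borders a white bigon $h$, which must be mixed. The frontier of $N(A\cup h)$ in $H_W$ is a single annulus. Lemma~\ref{bridge}(b) gives a white bridge disk missing $A\cup h$. Sliding it along this annulus produces a bridge disk for $(41)$ whose base meets $c\cup e''$ only at vertex $4$. The black and white bridge disks then meet only at that point. Canceling them makes $K$ $1$-bridge, contrary to (H).
\end{proof}

\begin{lemma}\label{quad}
A quadrilateral $f$ has at most two free edges.
\end{lemma}

\begin{proof}
Suppose it has three. Then its edges are alternately $23$-edges and $41$-edges. We may assume that both $23$-edges $e_2,\tilde e_2$ are free, and that a $41$-edge $e_4$ is free. Let $A,\tilde A,A'$ be the M\"obius bands of their SCs, with boundaries
\[
c=e_1\cup e_2,\qquad\tilde c=\tilde e_1\cup\tilde e_2,\qquad c'=e_3\cup e_4 .
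\]
Let $g$ and $\tilde g$ be the black bigons on $e_1$ and $\tilde e_1$.

\emph{Step 1: $e_2$ is parallel to $\tilde e_2$.} Suppose not. The bands $A$ and $\tilde A$ cross, since $H_W$ does not contain three disjoint M\"obius bands. So $\Pi=N(c\cup\tilde c)$ is a four-holed sphere whose boundary curves run beside the curves $e_i\cup\tilde e_j$. The frontier of $N(A\cup\tilde A)$ in $H_W$ consists of two annuli. One of them, $C$, joins $e_1\cup\tilde e_1$ to $e_2\cup\tilde e_2$.

A disk in $\hatF$ bounded by a curve of $\bdry\Pi$ cannot contain $c'$, so it is a parallelism between edges. By Lemma~\ref{both} and our supposition, only $e_1\cup\tilde e_1$ can bound such a disk.

Suppose it does not. Then $\hatF-\Pi$ consists of two annuli, one of which contains $c'$. So every $41$-edge is parallel or equal to $e_3$ or $e_4$. Since $e_4$ is free, the $41$-edges of $g$ and $\tilde g$ are parallel to each other. Joining $g$ and $\tilde g$ along this parallelism gives a disk in $H_B$ bounded by $e_1\cup\tilde e_1$. It is non-separating and can be moved off $c\cup c'$. Compressing $\hatF$ along it gives a torus containing $c$ and $c'$. Then $A$ and $A'$ yield a Klein bottle or a projective plane.

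So $e_1\cup\tilde e_1$ bounds a parallelism $\rho$, and $C\cup\rho$ is an essential disk in $H_W$. Cut $H_W$ along it, and let $Y$ be the solid torus containing $A\cup\tilde A$. It cannot also contain $A'$. So the disk separates, $K\cap Y=(23)$, and $Y\cap\hatF$ is the union of $\Pi$, $\rho$ and an annulus.

Mark the edges that lie in $Y\cap\hatF$. A corner on $(23)$ that runs along $C$ has an end in $\rho$, and any other such corner has both of its edges in $Y\cap\hatF$. So Lemma~\ref{region} applies with $I=\{2,3\}$ and $\alpha=(41)$. The resulting region misses $A\cup\tilde A\cup\rho$ and the annulus, so it gives a disk outside $Y$. By Proposition~\ref{torus}, $K$ is a core, contrary to (H).

\emph{Step 2.} Let $\rho$ now be the parallelism between $e_2$ and $\tilde e_2$. It lies on the positive side of one edge and the negative side of the other. We claim that there is a disk $\delta$, with interior missing $f\cup g$, bounded by a base arc in $F$ and an arc in $f$ joining the two $41$-edges.

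Apply Lemma~\ref{bridge}(b) to $f$ and $g$. The resulting disk cannot meet $f$ in an arc from $e_2$ to $\tilde e_2$, because its base would start inside $\rho$ and end outside. So either it is the required $\delta$, or it is a bridge disk. In the latter case its base is not in $\rho$, so it lies in a strip between $g$ and $f$. Joining a copy of it to a copy of $g$ gives a disjoint bridge disk for the other black arc. The two disks lie on the same side of $f$, next to the corners at the two ends of one of its $23$-edges. Joining them by a copy of the half of $f$ containing those corners gives $\delta$. This proves the claim.

Together with the two black arcs, $f$ forms a twice-punctured projective plane. Cap it with $\rho$ and push it in. The result is a M\"obius band in $H_B$ that misses $c$. The disk $\delta$ is a $\bdry$-compressing disk for it, and also misses $c$. So the frontier of a neighborhood of their union is an essential disk in $H_B$ missing $c$.

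On the other hand, cutting $f$ along $\delta$ gives a disk with two corners that has $e_2$ as an edge. Lemma~\ref{bridge}(b), applied to this disk and $g$, gives a bridge disk missing $g$ whose base meets $c$ only in an endpoint. This contradicts Lemma~\ref{move}.
\end{proof}

\subsection{The count}

\begin{prop}\label{notfour}
The thick situation with $t=4$ does not occur.
\end{prop}

\begin{proof}
Let $E_j$ be the number of edges of $\Lambda$ that border exactly $j$ bigons, so that $E_2$ is the number of free edges. Let $\Phi_k$ be the number of faces with $k$ sides, and let the outer face have $k_0$ sides.

Each free edge borders an SC on one side. Consider what lies on its other side.
\begin{itemize}
\item A trigon. By Lemma~\ref{trigon}, the trigon has no other free edge, and it singles out an edge counted by $E_0$. Black trigons single out $12$-edges or $34$-edges, and white trigons single out $23$-edges or $41$-edges. So no edge is singled out twice.
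\item A face with $k\ge4$ sides. This face has at most $2k-6$ free edges. For $k=4$ this is Lemma~\ref{quad}, and for $k\ge6$ it is clear. For $k=5$, note that the corners change arcs across each free edge, so five edges cannot all be free.
\item The outer face. This accounts for at most $k_0$ free edges.
\end{itemize}
Therefore
\[
E_2\le E_0+\sum_{k\ge4}(2k-6)\Phi_k+k_0 .
\]
Using $2E=\sum_kk\Phi_k+k_0$, $\ 2\Phi_2=E_1+2E_2$ and $E=E_0+E_1+E_2$, we obtain
\[
6\Phi-5E=E_2-E_0-\sum_{k\ge4}(2k-6)\Phi_k-2k_0\le0 .
\]
But \eqref{euler} gives $E\ge2\Delta V-3\ge6V-3$, so that $6\Phi-5E=E-6V+6\ge3$. This contradiction completes the proof of Theorem~\ref{main}.
\end{proof}

\end{document}
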